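\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UB}{\mathbb{B}}
\newcommand{\HP}{\mathbb{H}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\KE}{K\"ahler-Einstein }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A characterization of the unit ball and Siegel domains]{A characterization of the unit ball and Siegel domains by a K\"ahler-Einstein potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

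\begin{document}

\begin{abstract}
We show that a simply connected complete \KE manifold of bounded curvature is the unit ball if it has a global potential whose gradient length is a constant below an optimal threshold. No quotient is assumed. More generally, a constant gradient length can take only $n$ values in dimension $n$, and Siegel domains of the second kind are characterized by such a potential whose level sets have constant principal curvatures. The last condition is automatic for $n\le3$ and cannot be omitted for any $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

By Kai-Ohsawa~\cite{KO}, the \KE metric of a bounded homogeneous domain has a global potential whose gradient length is constant. It is natural to ask how much of the domain can be recovered from such a potential. Choi-Lee-Seo~\cite{CLS} answered this for the least possible constant: if a simply connected manifold $X^n$ covers a compact complex manifold, and its complete \KE metric of Ricci curvature $-\cK$ has a potential $\varphi$ with $\norm{d\varphi}^2_\omega\equiv2(n+1)/\cK$, then $X$ is the unit ball $\UB^n$. Their proof needs the compact quotient in order to apply the Nadel-Frankel theorem. So does Munteanu's related characterization of the ball by the bottom of the spectrum~\cite{Mun}. Later work determines the constant (\cite{CLS2}) and all such potentials (\cite{LS1,LS2}) when $X$ is already known to be a bounded symmetric domain. In this paper, no group is assumed to act on $X$.

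\begin{theorem}\label{thm:ball}
Let $X^n$ be a simply connected complex manifold with a complete \KE metric $\omega$ of negative Ricci curvature $-\cK$. Suppose that $\omega$ has a global potential $\varphi$ such that $\norm{d\varphi}_\omega$ is constant and
\begin{equation*}
\norm{d\varphi}_\omega^2<\frac{2(n+2)}{\cK}\;.
\end{equation*}
Then either $X$ is biholomorphic to $\UB^n$, or $n\ge3$ and the curvature of $\omega$ grows exponentially along some geodesic ray. The second case occurs for every $n\geq3$.
\end{theorem}

In particular $X$ is the ball if $n\le2$ or if the curvature is bounded. A covering of a compact manifold has bounded curvature, so this contains the theorem of \cite{CLS}. The threshold is optimal, since it is attained by $\UB^{n-1}\times\UB^1$. The gap above the minimal constant is a case of the following local statement.

\begin{theorem}\label{thm:integer}
Let $\varphi$ be a local potential of a \KE metric $\omega$ with Ricci curvature $-\cK$ in dimension $n$. If $\norm{d\varphi}_\omega$ is constant, then
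\begin{equation*}
\norm{d\varphi}_\omega^2=\frac{2(n+k)}{\cK}\quad\text{for an integer }k\in\set{1,\dots,n}.
\end{equation*}
\end{theorem}

We call $k$ the \emph{index} of $\varphi$. The model spaces of index $k$ are the \emph{Siegel domains of the second kind}
\begin{equation*}
\mathcal S(\cC,F)=\set{(z,w)\in\CC^{n-k}\times\CC^k:\IM w-F(z,z)\in\cC}.
\end{equation*}
Here $\cC\subset\RR^k$ is an open convex cone containing no line, and $F$ is a Hermitian map with $F(z,z)\in\overline\cC\setminus\set0$ for $z\ne0$. These domains need not be homogeneous. For $k=1$ we get the ball, and for $k=n$ the tube domain $\RR^n+i\cC$.

Let us call a potential of constant gradient length \emph{isoparametric} if the eigenvalues of its Riemannian Hessian are constant, that is, if its level hypersurfaces all have the same constant principal curvatures.

\begin{theorem}\label{thm:siegel}
Let $(X^n,\omega)$ be a simply connected complete \KE manifold of negative Ricci curvature. Then $X$ is biholomorphic to a Siegel domain of the second kind over a $k$-dimensional cone if and only if $\omega$ has bounded curvature and a global isoparametric potential of index $k$.
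\end{theorem}

One would like to omit the word ``isoparametric''. This is possible exactly in dimension at most three.

\begin{theorem}\label{thm:range}
Let $(X^n,\omega)$ be a simply connected complete \KE manifold of negative Ricci curvature with a global potential of constant gradient length and index $k$.
\begin{enumerate}
\item If $k=n$, then $X$ is biholomorphic to a tube domain over a convex cone containing no line.
\item If $n\le3$ and the curvature is bounded, then $X$ is biholomorphic to a Siegel domain of the second kind.
\item Whenever $3\le k\le n-1$, there is such an $X$ with bounded curvature which is not biholomorphic to any Siegel domain of the second kind.
\end{enumerate}
\end{theorem}

No curvature bound is assumed in (1). Thus for $n=2$ the ball and the bidisc are the only examples. For $k=2$ and $n\geq4$, we have not been able to decide whether bounded curvature alone forces $X$ to be a Siegel domain. Every other pair $(n,k)$ is settled above.

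The proofs start from the Monge-Amp\`ere foliation of $e^{-\varphi}$. As in the theory of adapted complex structures (\cite{LSz}), the transverse complex structure along a leaf is a holomorphic curve in a Siegel disc. Our main observation is that the Einstein equation makes this curve a holomorphic isometry with constant $k-1$. Section~\ref{sec:foliation} develops this observation and proves Theorem~\ref{thm:integer}. The other theorems are proved in Section~\ref{sec:proofs}.

\section{A \KE potential with constant gradient length and its Monge-Amp\`ere foliation}\label{sec:foliation}

We use the conventions of \cite{CLS}: $i=\sqrt{-1}$, $dd^c=i\partial\bar\partial$, $\omega=ig_{\alpha\bar\beta}dz^\alpha\wedge dz^{\bar\beta}=dd^c\varphi$, and $\norm{\partial\varphi}^2=\varphi_\alpha\varphi^\alpha=\frac12\norm{d\varphi}^2$. Repeated indices are summed. The Riemannian metric is $g$, its connection is $\nabla$, and the complex structure is $J$. We denote the unit disc by $\Delta$ and the upper half-plane by $\HP$.

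If $\norm{\partial\varphi}^2$ is constant, it is positive. After dividing $\omega$ and $\varphi$ by it, we may assume
\begin{equation}\label{eqn:normal}
\norm{\partial\varphi}^2\equiv1,\qquad \cK=n+k,\qquad m:=k-1,
\end{equation}
where for the moment $k$ is a real number.

\subsection{The foliation}
Let $Z=\varphi^\alpha\,\partial/\partial z^\alpha$, so that $G=Z+\overline Z$ is the gradient of $\varphi$. The Hessian $\cH=\nabla G$ is the sum of the identity and a symmetric operator which anticommutes with $J$ and corresponds to the tensor $A=(\varphi_{\alpha;\beta})$. Since $G$ has constant length, $\cH G=0$, and hence $\cH JG=2JG$. The other eigenvalues of $\cH$ are
\begin{equation*}
1\pm a_1,\ \dots,\ 1\pm a_{n-1},
\end{equation*}
where the $a_j\geq0$ are the singular values of $A$ on $Z^\perp$.

Put $y=e^{-\varphi}$, $\vartheta=2i\partial y$ and $\sigma=d\vartheta=-2dd^cy$. Then $\IM\vartheta=dy$ and
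\begin{equation}\label{eqn:omega}
\omega=\frac{i\vartheta\wedge\bar\vartheta}{4y^2}+\frac{\sigma}{2y}\;.
\end{equation}
So $\sigma$ is a closed semipositive $(1,1)$-form whose kernel is spanned by $G$ and $JG$. The kernel defines a foliation by complex curves, which also appears in \cite{LS1}.

We work in a small foliation chart with leaf space $N$. The form $\sigma$ descends to a symplectic form on $N$. Choose a real $1$-form $\eta$ on $N$ with $d\eta=\sigma$, and a function $t$ with $dt=\RE\vartheta-\eta$. Then $\tau=t+iy\in\HP$ is a holomorphic coordinate on each leaf. In the coordinates $(\tau,p)$, $p\in N$, we have
\begin{equation}\label{eqn:coordinates}
\vartheta=d\tau+\eta,\qquad Z=-2iy\,\partial_\tau,\qquad G=-2y\,\partial_y,\qquad JG=2y\,\partial_t .
\end{equation}
The $(1,0)$-covectors at $(\tau,p)$ which annihilate $Z$ form a positive Lagrangian subspace $L(\tau)$ of $T_p^*N\otimes\CC$.

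\begin{lemma}\label{lem:Psi}
There is a family $\Psi(\tau)$ of $(n-1)$-forms on $N$, holomorphic in $\tau$ and generating $\Lambda^{n-1}L(\tau)$, such that for a constant $c\neq0$,
\begin{align}
d_N\Psi&=\eta\wedge\partial_\tau\Psi,\label{eqn:closed}\\
\Psi(\tau)\wedge\overline{\Psi(\tau')}&=c\,(\tau-\bar\tau')^m\,\sigma^{n-1}.\label{eqn:pairing}
\end{align}
\end{lemma}

\begin{proof}
The function $\log\det(g_{\alpha\bar\beta})-\cK\varphi$ is pluriharmonic. So there is a local holomorphic $n$-form $\Omega$ such that $\Omega\wedge\overline\Omega$ is a nonzero constant multiple of $y^{\cK}\omega^n$. Write $\Omega=\vartheta\wedge\Psi$ with $\Psi\in\Lambda^{n-1}L$. Since $\sigma\wedge\Psi=0$ by type,
\begin{equation*}
0=-d\Omega=\vartheta\wedge\left(d_N\Psi-\eta\wedge\partial_\tau\Psi+d\bar\tau\wedge\partial_{\bar\tau}\Psi\right).
\end{equation*}
This gives holomorphy in $\tau$ and \eqref{eqn:closed}. By \eqref{eqn:omega}, $\Psi\wedge\overline\Psi$ is a constant multiple of $y^{\cK-n-1}\sigma^{n-1}$. Polarization gives \eqref{eqn:pairing}.
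\end{proof}

\subsection{The holomorphic isometry attached to a leaf}
We need the following theorem of Mok~\cite{Mok}: \emph{a germ of a holomorphic map between bounded symmetric domains, in their Harish-Chandra realizations, which is an isometry of the Bergman metrics up to a constant factor extends to a proper holomorphic isometric embedding, and this embedding is algebraic.}

Let $\Omega^{\mathrm{III}}_{n-1}$ be the domain of symmetric $(n-1)\times(n-1)$ matrices $B$ with $I-B\overline B>0$. Fix $p\in N$ and a center $\tau_1$, and put $\zeta=(\tau-\tau_1)/(\tau-\bar\tau_1)$. Choose a basis $\theta^a$ of $L(\tau_1)$ with $\sigma=i\,\theta^a\wedge\bar\theta^a$. Then $L(\tau)$ has a basis $\theta^a+B_{ab}(\zeta)\bar\theta^b$, where $B$ is a holomorphic germ with values in $\Omega^{\mathrm{III}}_{n-1}$ and $B(0)=0$.

The next proposition contains Theorem~\ref{thm:integer}. The finite rank argument in its proof is of the kind introduced by Calabi~\cite{Cal53}.

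\begin{proposition}\label{prop:isometry}
The number $m$ is an integer with $0\le m\le n-1$. The germ $B$ extends to an algebraic holomorphic map $\Delta\to\Omega^{\mathrm{III}}_{n-1}$, and
\begin{gather}
\Psi(\tau)=\mathrm{const}\cdot(\tau-\bar\tau_1)^m\bigwedge_a\left(\theta^a+B_{ab}\bar\theta^b\right),\label{eqn:PsiB}\\
\det(I-B\overline B)=(1-\abs\zeta^2)^m.\label{eqn:det}
\end{gather}
The numbers $a_j$ at $(\tau_1,p)$ are the singular values of $B'(0)$, and
\begin{equation}\label{eqn:aj}
0\le a_j\le1,\qquad \sum a_j^2=m.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn:pairing}, the functions $\tau\mapsto(\tau-\bar\tau')^m$ lie in the finite dimensional space spanned by the components of $\Psi$ at $p$. So do their derivatives in $\bar\tau'$, which are
$\pm m(m-1)\cdots(m-j+1)(\tau-\bar\tau')^{m-j}$. Hence $m$ is a nonnegative integer.

Taking $\tau'=\tau_1$ in \eqref{eqn:pairing} gives \eqref{eqn:PsiB}, and then $\tau'=\tau$ gives \eqref{eqn:det}. If $m=0$, then $B\equiv0$. Otherwise Mok's theorem applies to $B$.

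For a $(1,0)$-form $\theta$ and a $(0,1)$-vector $\overline V$ we have $(\cL_Z\theta)(\overline V)=\theta(\nabla_{\overline V}Z)$. At the center, $Z=-\partial_\zeta$. Applying this to forms which restrict to $\theta^a+B_{ab}\bar\theta^b$ along the leaf, we see that $-B'(0)$ is the matrix of $\overline A$ on $Z^\perp$. The Schwarz lemma gives $a_j\le1$, and the coefficient of $\abs\zeta^2$ in \eqref{eqn:det} gives $\sum a_j^2=m$.
\end{proof}

In particular $\Psi(\tau)$ and $L(\tau)$ extend to all $\tau\in\HP$, and \eqref{eqn:PsiB} and \eqref{eqn:det} hold for any center $\tau_1\in\HP$.

\subsection{Isoparametric potentials}
The first assertion below is an instance of the asymptotic total geodesy of holomorphic curves (\cite{CM}). We include a short proof.

\begin{lemma}\label{lem:iso}
The potential $\varphi$ is isoparametric if and only if $a_j\in\set{0,1}$ for all $j$ at every point. In particular it is isoparametric if $k=1$ or $k=n$.
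\end{lemma}

\begin{proof}
The ``if'' part and the last sentence follow from \eqref{eqn:aj}. Suppose that the $a_j$ are constant. Changing the center shows that they are the singular values of
\begin{equation}\label{eqn:matrix}
\varepsilon\,(I-B\overline B)^{-1/2}B'(I-\overline BB)^{-1/2},\qquad \varepsilon=1-\abs\zeta^2,
\end{equation}
for small $\zeta$, and hence for all $\zeta\in\Delta$ by analyticity. Let $\zeta$ tend radially to a boundary point across which the algebraic map $B$ extends holomorphically. All eigenvalues of $I-B\overline B$ are at least $\varepsilon$ by the Schwarz lemma, and those which tend to $0$ are $O(\varepsilon)$. By \eqref{eqn:det}, exactly $m$ of them tend to $0$. So \eqref{eqn:matrix} is a matrix of rank at most $m$ up to an error $O(\varepsilon^{1/2})$. Thus at most $m$ of the $a_j$ are nonzero, and \eqref{eqn:aj} finishes the proof.
\end{proof}

For an isoparametric potential we therefore have an orthogonal decomposition
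\begin{equation*}
TX=E_0\oplus E_1\oplus E_2,\qquad \cH|_{E_\lambda}=\lambda,\qquad JE_\lambda=E_{2-\lambda},
\end{equation*}
where $E_0$ has rank $k$ and contains $G$. When $k=n$, we call a unitary coframe $\gamma^j+i\beta^j$ \emph{adapted} if the real forms $\beta^j$ vanish on $E_0$. If $\omega$ is complete and $\varphi$ is global, then $G$ and $JG$ are complete, since they have constant length. Let $\Phi_s$ and $\Phi'_s$ be their flows.

\begin{lemma}\label{lem:flows}
Let $\omega$ be complete and $\varphi$ a global isoparametric potential. Then
\begin{equation*}
d\Phi_s=U_s\circ e^{s\cH},
\end{equation*}
where $U_s$ is a complex linear isometry preserving each $E_\lambda$. If $k=n$, then the pull-back of an adapted coframe by $\Phi'_s$ is $\gamma+i(\beta-2s\gamma)$ for some adapted coframe $\gamma+i\beta$.
\end{lemma}

\begin{proof}
By the group law it suffices to work in a foliation chart. After a unitary change of the $\theta^a$, we have $B'(0)=I_m\oplus0$. The Schwarz lemma gives $B=\zeta I_m\oplus B_1$, and $B_1=0$ by \eqref{eqn:det}. Multiplying $\theta^j+\zeta\bar\theta^j$ by $\tau-\bar\tau_1$, we find real covectors $\beta_0^j,\gamma_0^j$ at $p$, $1\le j\le m$, such that $L(\tau)$ is spanned by the $\beta_0^j+\tau\gamma_0^j$ and the $\theta^a$ with $a>m$, and
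\begin{equation*}
\sigma=\sum_{j\le m}\beta_0^j\wedge\gamma_0^j+i\sum_{a>m}\theta^a\wedge\bar\theta^a .
\end{equation*}
By \eqref{eqn:omega}, a unitary coframe along the leaf is given by
\begin{equation*}
\gamma^j+i\beta^j=\frac{\beta_0^j+\tau\gamma_0^j}{2iy}\ \ (j\le m),\qquad
\gamma^k+i\beta^k=\frac{\vartheta}{2iy},\qquad \frac{\theta^a}{\sqrt{2y}}\ \ (a>m).
\end{equation*}
By \eqref{eqn:coordinates}, $\Phi_s$ is $y\mapsto e^{-2s}y$. It multiplies $\gamma^j$, $\theta^a/\sqrt{2y}$, $\beta^j$ by $1$, $e^s$, $e^{2s}$ respectively. Since $\cL_Gg=2g(\cH\,\cdot,\cdot)$, these three groups of forms are dual to $E_0$, $E_1$, $E_2$. This proves the first assertion. The map $\Phi'_s$ is $t\mapsto t+2sy$. It fixes $\gamma^j$ and pulls $\beta^j$ back to $\beta^j-2s\gamma^j$, which proves the second.
\end{proof}

\subsection{Index two in dimension three}
So far we have not used \eqref{eqn:closed}. It restricts the singularities of $\Psi$ as an algebraic function of $\tau$.

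\begin{proposition}\label{prop:three}
If $n=3$ and $k=2$, then $\varphi$ is isoparametric.
\end{proposition}

\begin{proof}
Otherwise $a_1a_2\ne0$ on an open set, where we take our chart. Put $\delta=\det B$. With the Hilbert-Schmidt norm, \eqref{eqn:det} reads $\norm B^2=\abs\zeta^2+\abs\delta^2$. As $\delta$ vanishes to order exactly two at $0$, polarization gives $B=\zeta B_1+\delta B_2$ with orthonormal matrices $B_1,B_2$ and $\det B_1\ne0$. Taking determinants,
\begin{equation}\label{eqn:conic}
\delta=\zeta^2\det B_1+\mu\,\zeta\delta+\delta^2\det B_2
\end{equation}
for some $\mu\in\CC$. The wedge product in \eqref{eqn:PsiB} is affine in $(\zeta,\delta)$, and the exterior square of its $\delta$-coefficient vanishes if and only if $\det B_2=0$. So $\det B_2=0$ if and only if $\partial_\tau^2\Psi\wedge\partial_\tau^2\Psi=0$. Shrinking $N$, we may assume that one of the following two cases holds throughout.

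\medskip\noindent\textbf{Case 1: $\det B_2\ne0$.}
Solving \eqref{eqn:conic}, we find that $\Psi$ is the sum of an affine function of $\tau$ and a constant form times $\sqrt{q(\tau)}$, where $q$ is a polynomial of degree one or two with simple roots. Hence $\partial_\tau^2\Psi=q^{-3/2}\nu$ with $\nu\wedge\nu\neq0$. With the normalization $q(\tau_1)=1$, both $q$ and $\nu$ depend smoothly on $p$. Differentiating \eqref{eqn:closed} twice in $\tau$ gives the polynomial identity
\begin{equation*}
\tfrac23\,q\,d\nu=(d_Nq-\partial_\tau q\;\eta)\wedge\nu .
\end{equation*}
At a locally smooth root $\tau_0(p)$ of $q$ it becomes $(d\tau_0+\eta)\wedge\nu=0$. As $\nu$ is nondegenerate, $\eta=-d\tau_0$. This contradicts $d\eta=\sigma$.

\medskip\noindent\textbf{Case 2: $\det B_2=0$.}
Now $\delta=\zeta^2\det B_1/(1-\mu\zeta)$, and $\abs\mu<1$ because $\delta$ is bounded on $\Delta$. Hence
\begin{equation*}
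\Psi=sP_1+P_0+\nu/s,\qquad s=\tau-\tau_0(p),\quad \IM\tau_0<0,\quad \nu\neq0,
\end{equation*}
with smooth $2$-forms $P_1,P_0,\nu$ on $N$. Put $\eta'=\eta+d\tau_0$. Then \eqref{eqn:closed} gives
\begin{equation}\label{eqn:pole}
\eta'\wedge\nu=0,\qquad d\nu=0,\qquad dP_0=\eta'\wedge P_1 .
\end{equation}

Take $\bar\tau_0$ as the new center. Then $\zeta=1+\kappa/s$ with $\kappa=\tau_0-\bar\tau_0$, and $\Psi/s$ is quadratic in $\zeta$. So $B=\zeta B_1+\zeta^2B_2$ for new matrices $B_1$ and $B_2\ne0$, and $\det B=\zeta^2\det B_1$. By \eqref{eqn:det}, we have $\norm{B_1}=1$, $B_1\perp B_2$ and $\norm{B_2}=\abs{\det B_1}$. Diagonalize the rank one matrix $B_2$. These relations then force the diagonal of $B_1$ to vanish, and after adjusting phases
\begin{equation*}
B=\begin{pmatrix}\zeta^2/2&\zeta/\sqrt2\\ \zeta/\sqrt2&0\end{pmatrix}.
\end{equation*}
The basis $\theta^1,\theta^2$ is now unique up to sign, so it is locally smooth in $p$. Write $\theta^1=\theta$ and $\theta^2=\chi+i\xi$ with $\chi,\xi$ real. Then $\sigma=i\theta\wedge\bar\theta+2\chi\wedge\xi$ and $\Psi=hs(\Theta_0+\zeta\Theta_1+\zeta^2\Theta_2)$, where
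\begin{equation*}
\Theta_0=\theta\wedge(\chi+i\xi),\qquad \sqrt2\,\Theta_1=\theta\wedge\bar\theta+2i\chi\wedge\xi=2\theta\wedge\bar\theta+i\sigma,\qquad \Theta_2=i\bar\theta\wedge\xi .
\end{equation*}
Here $h$ is a function on $N$, and $\abs h^2\kappa$ is constant by \eqref{eqn:pairing}. Thus
\begin{equation*}
P_1=h(\Theta_0+\Theta_1+\Theta_2),\qquad P_0=h\kappa(\Theta_1+2\Theta_2),\qquad \nu=h\kappa^2\Theta_2 .
\end{equation*}

Let $v$ be the real vector field with $\chi(v)=1$ and $\theta(v)=\xi(v)=0$. We write $\equiv$ for congruence modulo the ideal generated by $\xi$. The first equation in \eqref{eqn:pole} gives $\eta'\equiv\kappa\lambda\bar\theta$ for some function $\lambda$. So $\eta'(v)=0$, and $v\kappa=0$ since $d\kappa=\eta'-\bar\eta'$. Hence $vh=i\epsilon h$ with $\epsilon$ real. The second equation gives $\cL_v\nu=0$. So $\cL_v$ preserves the span of $\bar\theta,\xi$ and the span of $\theta,\xi$, and for a real function $\rho$,
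\begin{equation*}
\cL_v\xi=\rho\,\xi,\qquad \cL_v\bar\theta\equiv-(\rho+i\epsilon)\bar\theta .
\end{equation*}
As $h\kappa\Theta_1=P_0-2\nu/\kappa$, the third equation gives $d(h\kappa\Theta_1)\equiv h\kappa\lambda\,\bar\theta\wedge\theta\wedge\chi$. Contracting with $v$ and using $d\sigma=0$, we get $\sqrt2\lambda=4\rho-i\epsilon$. Next, $\cL_v\eta'=\iota_v\sigma=2\xi\equiv0$ gives $v\lambda=(\rho+i\epsilon)\lambda$. That is,
\begin{equation}\label{eqn:ode}
v\rho=\rho^2+\epsilon^2/4,\qquad v\epsilon=-3\rho\epsilon .
\end{equation}

On the other hand $2d\xi=\cL_v\sigma\equiv-2i\rho\,\theta\wedge\bar\theta$, so
\begin{equation*}
\xi\wedge d\xi=-i\rho\,\xi\wedge\theta\wedge\bar\theta .
\end{equation*}
Applying $\cL_v$ to this identity gives $v\rho=3\rho^2$. By \eqref{eqn:ode}, $\epsilon^2=8\rho^2$. One more derivative along $v$ gives $-48\rho^3=48\rho^3$. Therefore $\rho=\epsilon=\lambda=0$. Then $\eta'$ is a multiple of $\xi$ and $\xi\wedge d\xi=0$. So $\xi\wedge\sigma=\xi\wedge d\eta'=0$, which contradicts the nondegeneracy of $\sigma$.
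\end{proof}

\subsection{A potential for a Siegel domain}
The domain $\mathcal S(\cC,F)$ is convex and biholomorphic to a bounded domain. It has a complete \KE metric of Ricci curvature $-\cK$ (\cite{CY80,MY}), which is unique by Yau's Schwarz lemma. Convex domains without complex lines are uniformly squeezing (\cite{NA}), and the \KE metric of a uniformly squeezing domain has bounded curvature (\cite{Yeung}).

\begin{proposition}\label{prop:model}
The potential $\varphi=\frac1\cK\log\det(g_{\alpha\bar\beta})$ of $\mathcal S(\cC,F)$ has constant gradient length, has index $k=\dim\cC$, and is isoparametric.
\end{proposition}

\begin{proof}
We may take $\cK=n+k$. Put $Y=\IM w-F(z,z)$. The automorphisms
\begin{equation*}
(z,w)\mapsto(z+c,\ w+a+2iF(z,c)+iF(c,c)),\qquad c\in\CC^{n-k},\ a\in\RR^k,
\end{equation*}
have Jacobian $1$ and are transitive on the fibers of $Y$. So $\varphi=\phi(Y)$. The dilations $(z,w)\mapsto(\lambda^{1/2}z,\lambda w)$ give $\phi(\lambda Y)=\phi(Y)-\log\lambda$. Now
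\begin{equation}\label{eqn:siegelmetric}
\omega=i\phi_{jl}\,\partial Y^j\wedge\bar\partial Y^l-i\phi_j\,\partial\bar\partial F^j(z,z),
\end{equation}
and $\phi_jY^j=-1$, $\phi_{jl}Y^l=-\phi_j$. Hence $\norm{\partial\varphi}^2=\phi^{jl}\phi_j\phi_l=1$, and the gradient flow is $Y\mapsto e^{-2s}Y$ with $z$ and $\RE w$ fixed. It multiplies the parts of $g$ involving $dY$, $dz$ and $\IM\partial Y$ by $1$, $e^{2s}$ and $e^{4s}$ respectively. So $\cH$ has the eigenvalues $0,1,2$ with constant multiplicities.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
We keep the normalization \eqref{eqn:normal}, except in Section~\ref{subsec:example}.

\subsection{Proof of Theorem~\ref{thm:ball}}
By Theorem~\ref{thm:integer}, $k=1$. So $B\equiv0$ and $L(\tau)$ is independent of $\tau$. Hence $J$ descends to each local leaf space $N$, and $\sigma$ is a K\"ahler form on $N$. Write $\sigma=2dd^c\psi$ locally. Then $y+\psi$ is pluriharmonic, so there are local holomorphic coordinates $(z,w)\in N\times\CC$ with
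\begin{equation}\label{eqn:calabi}
\varphi=-\log y,\qquad y=\IM w-\psi(z).
\end{equation}
For any strictly plurisubharmonic $\psi$, such a function satisfies $\norm{\partial\varphi}^2=1$ and $\det(g_{\alpha\bar\beta})=\frac14y^{-n-1}\det(\psi_{a\bar b})$. So the Einstein equation says exactly that $dd^c\psi$ is Ricci-flat.

Take normal coordinates at a point of $N$ and absorb pluriharmonic terms into $w$. Then $\psi=\abs z^2+\psi_4+O(\abs z^5)$, with $\psi_4$ of bidegree $(2,2)$. At a point with $z=0$, the $4$-jet of $\varphi$ is that of $-\log(\IM w-\abs z^2)$ plus $\psi_4/y$. Let $R$ and $R^N$ be the curvature tensors of $\omega$ and $dd^c\psi$, and let $R_0$ be the tensor of constant holomorphic sectional curvature $-2$ built from $g$. It follows that
\begin{equation*}
\norm{R-R_0}=e^{-\varphi}\norm{R^N},
\end{equation*}
where the last norm is taken on $N$. Thus $e^\varphi\norm{R-R_0}$ is constant along each leaf.

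If $R=R_0$ everywhere, then $X$ is the ball, being complete and simply connected. This always happens for $n\le2$, because a Ricci-flat curve is flat. Otherwise $\norm R$ grows exponentially along an integral curve of $-G$. This curve is a geodesic ray since $G$ is a gradient of constant length.

For an example of the second case we use Calabi's ansatz (\cite{Cal79}). Let $n\ge3$ and let $M\subset\mathbb{CP}^n$ be a smooth hypersurface of degree $n+1$. By Yau~\cite{Yau}, $\mathcal O_M(-1)$ has a Hermitian metric for which $dd^c\log\abs v^2$ is the pull-back of a Ricci-flat K\"ahler form on $M$. On $X=\set{v\in\mathcal O_M(-1):0<\abs v<1}$, the function $\varphi=-\log(-\log\abs v^2)$ is locally of the form \eqref{eqn:calabi}. So it is a \KE potential of index $1$. The metric is complete because $\varphi:X\to\RR$ is proper and has bounded gradient. Finally, $X$ is homotopy equivalent to the link of the affine cone over $M$, which is a closed $(n-2)$-connected manifold (\cite{Mil}). Hence $X$ is simply connected but not contractible. \qed

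\subsection{Proof of Theorem~\ref{thm:siegel}}
The ``only if'' part follows from Proposition~\ref{prop:model} and the remarks before it. Suppose that the curvature is bounded and that $\varphi$ is isoparametric of index $k$.

The metric is Einstein, and $\varphi$ has constant Laplacian and bounded gradient. Interior elliptic estimates, in harmonic coordinates on balls of the tangent spaces, therefore bound all covariant derivatives of the curvature and of $d\varphi$. The same then holds for the projections $P_\lambda$ onto $E_\lambda$, which are polynomials in $\cH$.

\medskip\noindent\textbf{An invariant connection.}
This step follows an idea of Kanai~\cite{Kanai} from the theory of geodesic flows. For sections $U$ of $E_\lambda$ and $V$ of $E_\mu$, put
\begin{equation*}
D_UV=P_\mu\nabla_UV\quad(\lambda=\mu),\qquad D_UV=P_\mu[U,V]\quad(\lambda\ne\mu).
\end{equation*}
This connection preserves each $E_\mu$. The tensor $D-\nabla$ is linear in the $\nabla P_\lambda$, so it is bounded with all its derivatives. By Lemma~\ref{lem:flows}, $\Phi_s$ preserves each $E_\mu$ and multiplies its metric by a constant. So Koszul's formula shows that $D$ is $\Phi_s$-invariant.

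Let $Q$ be a bounded section of $\bigotimes E_{\lambda_j}^*\otimes\bigotimes E_{\mu_l}$ with $\Phi_s^*Q=e^{bs}Q$. By Lemma~\ref{lem:flows}, $\norm Q\circ\Phi_s=e^{(b-\sum\lambda_j+\sum\mu_l)s}\norm Q$ for all $s\in\RR$. Hence
\begin{equation}\label{eqn:weight}
Q=0\quad\text{unless}\quad b=\sum\lambda_j-\sum\mu_l .
\end{equation}

Let $T$ be the torsion of $D$. By \eqref{eqn:weight}, $T(E_\lambda,E_\mu)\subset E_{\lambda+\mu}$, where $E_3=E_4=0$. By the definition of $D$, $T(E_\lambda,E_\mu)$ has no component in $E_\lambda+E_\mu$. So $T$ is a section of $\Lambda^2E_1^*\otimes E_2$. In particular $E_0$ is integrable.

The curvature $R^D(U,V)$ preserves each $E_\mu$, so by \eqref{eqn:weight} it vanishes unless $U,V\in E_0$. For $U\in E_0$ and $W\in E_1\oplus E_2$ we have $D_UW=[U,W]$ modulo $E_0$. The Jacobi identity then gives $R^D(U,V)W=0$ for $U,V\in E_0$. Thus $D$ is flat on $E_1$ and $E_2$. Since $X$ is simply connected, these bundles have global parallel frames.

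Finally, apply \eqref{eqn:weight} to the derivatives of $g|_{E_\lambda}$, $J|_{E_\lambda}$ and $T$. This gives
\begin{equation}\label{eqn:parallel}
D_Ug=0,\qquad D_UJ=0,\qquad D_UT=0\qquad\text{for }U\in E_1\oplus E_2 .
\end{equation}

\medskip\noindent\textbf{Holomorphic coordinates.}
Integrability of $J$ means that $\cL_{JU}J=J\cL_UJ$. For $U\in E_0$, the $E_1$-component of this identity reads $D_{JU}J=JD_UJ$ on $E_1$. With \eqref{eqn:parallel}, this shows that $J|_{E_1}$ is parallel. Parallel sections of $E_1^*$ are closed, since $T$ takes values in $E_2$. So there are holomorphic functions $z^1,\dots,z^{n-k}$ on $X$ whose differentials form a parallel complex coframe of $E_1$.

Let $\beta^1,\dots,\beta^k$ be a parallel frame of $E_2^*$, and define $\gamma^j\in E_0^*$ by requiring $\beta^j+i\gamma^j$ to be of type $(1,0)$. The form $d\beta^j=\beta^j\circ T$ lies in $\Lambda^2E_1^*$. Its coefficients with respect to $dz,d\bar z$ are constant along $E_1\oplus E_2$ by \eqref{eqn:parallel}, and along $E_0$ because it is closed. Also by \eqref{eqn:parallel}, $d\gamma^j\in\Lambda^2E_0^*$.

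The $(0,2)$-part of $d\beta^j+i\,d\gamma^j$ vanishes, and the two summands live on complementary $J$-invariant subbundles. So both real forms are of type $(1,1)$. This forces $d\gamma^j=0$, because $JE_0=E_2$. It also shows that $d\beta^j=2i\partial\bar\partial F^j(z,z)$ for constant Hermitian forms $F^j$.

We have $\cL_G\beta^j=0$, and hence $\cL_G\gamma^j=-2\gamma^j$ by Lemma~\ref{lem:flows}. So the functions $Y^j=-\frac12\gamma^j(G)$ satisfy $dY^j=\gamma^j$ and $Y\circ\Phi_s=e^{-2s}Y$. The $(1,0)$-forms $\beta^j+i\gamma^j+2i\partial F^j(z,z)$ are closed. They have holomorphic primitives $w^j$ with
\begin{equation*}
\IM w-F(z,z)=Y,
\end{equation*}
and $(z,w):X\to\CC^n$ is a local biholomorphism.

\medskip\noindent\textbf{The image of $(z,w)$.}
By \eqref{eqn:parallel}, each parallel section of $E_1\oplus E_2$ has constant length along its own integral curves, so it is complete. These vector fields form a nilpotent Lie algebra and annihilate $Y$ and $\varphi$. Under $(z,\RE w)$ they project to the left-invariant vector fields of a Heisenberg-type group structure on $\mathcal N=\CC^{n-k}\times\RR^k$. So they generate an action of $\mathcal N$ on $X$ for which $(z,\RE w)$ is equivariant. Hence $X\cong\mathcal N\times M$, where $M=\set{z=0,\ \RE w=0}$.

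The submanifold $M$ is connected, complete and tangent to $E_0$, and $Y:M\to\RR^k$ is a local diffeomorphism. Locally $\varphi=\phi(Y)$, so \eqref{eqn:siegelmetric} holds. The metric of $M$ is $\frac12\phi_{jl}dY^jdY^l$. Moreover $\phi^{jl}\phi_j\phi_l=1$, and $\phi_jF^j(z,z)<0$ for $z\neq0$.

We now recall why a complete Hessian metric forces convexity (cf.\ \cite{SY}). Call a curve $c:[0,1]\to M$ a segment if $Y\circ c$ is affine. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eqn:length}
2\,\mathrm{length}(c)^2\le(\varphi\circ c)'(1)-(\varphi\circ c)'(0).
\end{equation}
Fix $x_0\in M$. The set of endpoints of segments starting at $x_0$ is open. It is also closed. Indeed, if the endpoints converge, the right side of \eqref{eqn:length} stays bounded, so the segments stay in a compact set and subconverge to a segment. Hence any two points of $M$ are joined by a segment. Therefore $Y$ maps $M$ diffeomorphically onto a convex domain $\cC$. It is a cone, since $\Phi_s$ preserves $M$.

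The identity $\phi^{jl}\phi_j\phi_l=1$ implies that $e^{-\phi}$ is concave. On a line contained in $\cC$, this positive function would be constant, contrary to the strict convexity of $\phi$. So $\cC$ contains no line.

For $z\ne0$, we have $F(z,z)\neq0$, and $\phi$ decreases in the direction $F(z,z)$. By \eqref{eqn:length}, a ray in this direction has finite length on bounded parameter intervals, so it never leaves $\cC$. Thus $F(z,z)\in\overline\cC$. We conclude that $(z,w)$ is a biholomorphism onto the Siegel domain $\mathcal S(\cC,F)$. \qed

\subsection{Proof of Theorem~\ref{thm:range} (1) and (2)}
Part (2) follows from Lemma~\ref{lem:iso}, Proposition~\ref{prop:three} and Theorem~\ref{thm:siegel}.

For (1), let $k=n$. Then $\varphi$ is isoparametric, and it suffices to show that the curvature is bounded. We combine Calabi's estimate for affine spheres (\cite{Cal72}) with a linear growth argument like the one used by Akbar-Zadeh for Finsler metrics (\cite{AZ}).

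In an adapted coframe $\theta^j=\gamma^j+i\beta^j$ we have $A_{jl}=-\delta_{jl}$, and the components $\varphi_j$ are real. Write the totally symmetric tensor $\varphi_{j;lr}$ as $T_{jlr}=S_{jlr}+iS'_{jlr}$ with $S,S'$ real. For the connection forms we have $\nabla A_{jl}=\omega^j_l+\omega^l_j$, which is purely imaginary. Hence $A_{jl;\bar r}=-\overline T_{jlr}$ and
\begin{equation*}
\omega^j_l=\pi^j_l+\tfrac12\left(T_{jlr}\theta^r-\overline T_{jlr}\bar\theta^r\right)
\end{equation*}
with $\pi$ real and skew. The structure equations become
\begin{equation}\label{eqn:structure}
\begin{aligned}
d\gamma^j&=-\pi^j_l\wedge\gamma^l+S'_{jlr}\gamma^r\wedge\beta^l,\\
d\beta^j&=-\pi^j_l\wedge\beta^l+S_{jlr}\gamma^r\wedge\beta^l .
\end{aligned}
\end{equation}
They determine $\pi$, $S$ and $S'$, by uniqueness of the Levi-Civita connection. The Ricci identity $A_{jl;\bar l}=-\cK\varphi_j$ gives $S_{jll}=\cK\varphi_j$.

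By \eqref{eqn:structure}, $E_0$ is integrable. On a leaf, the metric $\sum(\gamma^j)^2$ is complete and has Levi-Civita connection $\pi$, and the connection $\pi^j_l-S_{jlr}\gamma^r$ is flat. So on the leaf $\nabla S$ is totally symmetric, and the curvature is $R(U,V)=-[S_U,S_V]$. The trace of $S$ has length $\cK$. It is parallel, since $G$ is tangent to the leaf and $\cH$ vanishes on $E_0$. With $Q_{jl}=S_{jrs}S_{lrs}$, the Ricci tensor of the leaf is $\Ric_{jl}=Q_{jl}-\cK S_{jlr}\varphi_r\geq-\frac14\cK^2\delta_{jl}$. Commuting derivatives gives
\begin{equation*}
\tfrac12\Delta\abs S^2=\abs{\nabla S}^2+\abs R^2+\Ric_{jl}Q_{jl}\ge\tfrac1n\abs S^4-\cK\abs S^3 .
\end{equation*}
The maximum principle of Cheng-Yau~\cite{CY75} yields $\abs S\le n\cK$. Thus the leaves have uniformly bounded curvature. Interior estimates for the elliptic system satisfied by $S$ then bound its derivative along the leaves, uniformly on $X$.

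Now use Lemma~\ref{lem:flows}. Substituting $\beta-2s\gamma$ for $\beta$ in \eqref{eqn:structure}, we see that $\Phi'_s$ preserves $\pi$ and pulls $S$ back to $S-2sS'$. As $S$ is bounded, $S'=0$. Write the $\pi$-covariant differential of $S$ as $S^{(1)}_r\gamma^r+S^{(2)}_r\beta^r$. Then $\Phi'_s$ pulls $S^{(1)}$ back to $S^{(1)}+2sS^{(2)}$. As $S^{(1)}$ is bounded, $S^{(2)}=0$.

The curvature $\Pi$ of $\pi$ is skew and satisfies $\Pi^j_l\wedge\gamma^l=0$. So it contains only terms $\gamma^r\wedge\gamma^s$, and these are given by the curvature of the leaves. Hence the curvature of $\omega^j_l=\pi^j_l+iS_{jlr}\beta^r$ is bounded. \qed

\subsection{Proof of Theorem~\ref{thm:range} (3)}\label{subsec:example}
Let $3\le k\le n-1$. Let $f_1,\dots,f_{n-2}:\HP\to\HP$ be the functions
\begin{equation*}
\sqrt w,\qquad i\sqrt w,\qquad w\ \ (k-3\text{ times}),\qquad i\ \ (n-1-k\text{ times}).
\end{equation*}
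The first two form Mok's square root isometry (\cite{Mok}), and $\prod\IM f_j=\frac12(\IM w)^{k-2}$. Define
\begin{gather*}
X=\set{(w,z,u)\in\HP\times\CC^{n-2}\times\CC:r>0},\qquad r=\IM u-\sum_j\frac{(\IM z_j)^2}{\IM f_j(w)},\\
\varphi=-k\log\IM w-n\log r .
\end{gather*}
This domain is contractible. Consider the dilations $(z,u)\mapsto(\lambda z,\lambda^2u)$ and the maps
\begin{equation*}
z_j\mapsto z_j+p_j+q_jf_j(w),\qquad u\mapsto u+a+\sum_j\left(2q_jz_j+q_j^2f_j(w)\right)
\end{equation*}
with $p_j,q_j,a$ real. They act transitively on each fiber of $w$, and they preserve $\omega=dd^c\varphi$ and $e^{-\varphi}\det(g_{\alpha\bar\beta})$. At $z=0$ the matrix $(g_{\alpha\bar\beta})$ is diagonal, with entries
\begin{equation*}
\frac{k}{4(\IM w)^2},\qquad \frac{n}{2r\,\IM f_j},\qquad \frac{n}{4r^2}\;.
\end{equation*}
Hence $\omega$ is \KE with $\cK=1$, and $\norm{\partial\varphi}^2\equiv n+k$. The map $w$ does not increase distances to $\HP$ with its complete metric $-k\,dd^c\log\IM w$, and its fibers are orbits of isometries. So $\omega$ is complete.

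We compute the curvature at $(w_0,0,i)$. Let $\zeta$ be a disc coordinate on $\HP$ centered at $w_0$. After a real affine change of $f_j$ and a rescaling of $z_j$, we have $f_j=i(1+h_j)/(1-h_j)$ with $h_j:\Delta\to\Delta$ and $h_j(0)=0$. Substitute $i\sqrt2z_j/(1-h_j)$ for $z_j$, and absorb the pluriharmonic terms of $r$ into a new variable $u$. Up to a pluriharmonic function, near the origin,
\begin{equation*}
\varphi=-k\log(1-\abs\zeta^2)-n\log\Bigl(1+u+\bar u-\sum_j\frac{\abs{z_j}^2-\RE(\bar h_jz_j^2)}{1-\abs{h_j}^2}\Bigr).
\end{equation*}
The metric at the origin is $\mathrm{diag}(k,n,\dots,n)$, and the Taylor coefficients of the $h_j$ are bounded by $1$. So the curvature is bounded independently of $w_0$.

The only term of degree at most four in $\varphi$ which is divisible by $\zeta z_1$ is $n\abs{h_1'(0)}^2\abs{\zeta z_1}^2$. Hence $\partial_\zeta\odot\partial_{z_1}$ is an eigenvector of the curvature operator on $\mathrm{Sym}^2T^{1,0}X$, with eigenvalue
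\begin{equation}\label{eqn:eigenvalue}
-\frac2k\abs{h_1'(0)}^2=-\frac2k\cos^2\Bigl(\frac{\arg w_0}2\Bigr).
\end{equation}
By transitivity, this number is an eigenvalue at every point of the fiber over $w_0$.

Suppose that $X$ is biholomorphic, and hence isometric, to a Siegel domain over a cone $\cC$ of dimension $k'$. For $Y_0\in\cC$, the curve $\Sigma=\set{(0,\tau Y_0):\tau\in\HP}$ is an orbit of a group of automorphisms. By the proof of Proposition~\ref{prop:model}, its metric is $-(n+k')dd^c\log\IM\tau$, which has Gaussian curvature $-2/(n+k')$. The spectrum of the curvature operator is a fixed finite set along $\Sigma$. By \eqref{eqn:eigenvalue}, $\arg w$ is constant on $\Sigma$, and so $w$ is constant on $\Sigma$.

But each fiber of $w$, with its induced metric, is a ball of holomorphic sectional curvature $-2/n$. A complex curve in it has Gaussian curvature at most $-2/n<-2/(n+k')$. This contradiction completes the proof. \qed

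\end{document}
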